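\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Optimal endpoint bounds for the variation of spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d\ge2$ we find the optimal Lorentz space bound for the $r$-variation of spherical means at the critical exponent $r=p/d$, and we characterize the $L^p\to L^q$ boundedness of the local variation operator.
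\end{abstract}

\maketitle

\section{Introduction}

For a function $F$ on an interval $J$ and $1\le r\le\infty$, let $|F|_{V_r(J)}$ be the supremum of the $\ell^r$ norms of $(F(t_{i+1})-F(t_i))_i$ over all finite increasing sequences in $J$. Let $d\ge2$, let $\sigma$ be the normalized measure on $S^{d-1}$, and put $A_tf(x)=\int f(x-t\omega)\,d\sigma(\omega)$. With $I=[1,2]$, the global and local variation operators are
\[
V_rAf(x)=|t\mapsto A_tf(x)|_{V_r((0,\infty))},\qquad V_r^IAf(x)=|t\mapsto A_tf(x)|_{V_r(I)}.
\]
They refine the spherical maximal operator, which is bounded on $L^p$ exactly when $p>\frac d{d-1}$ \cite{St76,Bo86}. For such $p$, Jones, Seeger and Wright \cite{JSW} proved that $V_rA$ is bounded on $L^p$ if $r>\max\{2,p/d\}$ and unbounded if $r<p/d$. In the critical case $r=p/d>2$, Beltran, Oberlin, Roncal, Seeger and Stovall \cite{BORSS} obtained an $L^{p,1}\to L^{p,\infty}$ bound for $d\ge3$ and conjectured it for $d=2$. We prove their conjecture. In every dimension we also improve both Lorentz exponents to their best possible values.

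\begin{theorem}\label{thm:global}
Let $d\ge2$ and $2d<p<\infty$. Then
\[
\|V_{p/d}Af\|_{L^p(\R^d)}\lc\|f\|_{L^{p,p/d}(\R^d)}.
\]
For $0<s,u\le\infty$, the operator $V_{p/d}A$ is bounded from $L^{p,s}$ to $L^{p,u}$ if and only if $s\le p/d$ and $u\ge p$.
\end{theorem}

In particular $V_{p/d}A$ is not of weak type $(p,p)$. The theorem is analogous to the $L^{p,2}\to L^p$ bound of Lee, Rogers and Seeger \cite{LRS} for Stein's square function in the Stein--Tomas range.

We turn to the local operator. The $L^p\to L^q$ bounds for the local maximal function, which correspond to $r=\infty$, are due to Schlag \cite{Sch}, Schlag and Sogge \cite{SS} and Lee \cite{Lee}. The last open vertex was settled recently by Lee and Zhao \cite{LZ}. For finite $r$, the polygon of admissible exponents was found in \cite{BORSS}, except when $d=3$ and $r\le4/3$. Several edges and vertices were left open there, among them the whole off-diagonal boundary for $d=2$. Beltran, Carbery, Roncal and Seeger \cite{BCRS} later showed that $V_2^IA$ is unbounded on every $L^p(\R^2)$. Our second theorem decides all cases. Set
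\[
\gamma(p,q)=\min\Big\{\frac dq,\ \frac{d-1}2\Big(\frac1q+\frac1{p'}\Big),\ \frac{d-1}{p'}\Big\}.
\]

\begin{theorem}\label{thm:local}
Let $d\ge2$ and $1\le p,q,r\le\infty$. Then $V_r^IA$ is bounded from $L^p(\R^d)$ to $L^q(\R^d)$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\frac d{d-1}<p\le q$;
\item[(ii)] $\max\{\frac1p,\frac1r\}\le\gamma(p,q)$;
\item[(iii)] if $p=q>2$, then $r\ne\frac2{d-1}$.
\end{enumerate}
\end{theorem}

Condition (iii) matters only for $(d,r)=(2,2)$ and $(d,r)=(3,1)$. In all other cases the type set is the closed polygon of \cite{BORSS} with the line $\frac1p=\frac{d-1}d$ removed.

The proofs use local smoothing estimates for the wave equation. Put
\[
p_c=\tfrac{2d}{d-1},\qquad q_0=\tfrac{2(d+1)}{d-1},\qquad s_p=(d-1)\big(\tfrac12-\tfrac1p\big).
\]
After scaling, local smoothing at an exponent $p\ge p_c$ says that, for all $a\in C_c^\infty(\R^d\setminus\{0\})$ and $\eps>0$,
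\begin{equation}\tag{$\mathrm{LS}_p$}
\|e^{-it|D|}a(D)f\|_{L^p(\R^d\times[-\la,\la])}\lc\la^{s_p+\eps}\|f\|_p,\qquad\la\ge1.
\end{equation}
This holds for $4\le p<\infty$ in every dimension, by Guth, Wang and Zhang \cite{GWZ} for $d=2$ and by Bourgain and Demeter \cite{BD} for $d\ge3$. For $d\ge3$, the case $p=p_c$ is proved in the recent preprints \cite{OA3,OA} of OpenAI; see also \cite{Wa}. \emph{In Theorems \ref{thm:global} and \ref{thm:local} these preprints are used only for the positive part of Theorem \ref{thm:local} in the range $d=3$, $r<4/3$, $2<p\le q<4$.} In that range the bounds in the interior of the polygon already follow by combining \cite{OA3} with \cite[\S4]{BORSS}.

Inequality $(\mathrm{LS}_p)$ loses a factor $\la^\eps$, which an endpoint bound cannot afford. It was observed in \cite{BORSS} that the conjectured lossless version of $(\mathrm{LS}_p)$ for $p>p_c$ (see \cite{HNS}) would imply the planar conjecture. We do not prove that version. We show instead that the loss can be removed when the exponent in time is smaller than the exponent in space. This is true even on the scaling critical line.

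\begin{theorem}\label{thm:wave}
Let $d\ge2$ and assume $(\mathrm{LS}_{p_c})$. Let $2<p<p_c$, $q=\frac{d+1}{d-1}p'$ and $a\in C_c^\infty(\R^d\setminus\{0\})$. Then for $\la\ge1$
\[
\Big\|\Big(\int_{-\la}^\la|e^{-it|D|}a(D)f|^p\,dt\Big)^{1/p}\Big\|_{L^q(\R^d)}\lc\la^{s_p}\|f\|_{p}.
\]
\end{theorem}

\subsection*{Overview of the argument}
\begin{itemize}
\item If $x$ is confined to $N$ unit cubes, the loss $\la^\eps$ can be replaced by $N^\eps$. To see this we split the cubes into sparse families, as in Tao's $\eps$-removal argument \cite{Tao99}. For a sparse family of balls of radius $R$, local smoothing is needed only up to time $R^2$. The rest of the evolution is handled by lossless $L^2$ and $L^\infty$ bounds.
\item For two transversal waves, the loss $N^\eps$ is beaten by a power gain in $L^2$. Summing over angular scales gives Theorem \ref{thm:wave}. The passage from bilinear estimates to a critical line goes back to \cite{TVV,Lee}.
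\item To sum over frequencies in Theorem \ref{thm:local} we prove a gain for products of pieces with different frequencies. Lee and Zhao \cite{LZ} used such a gain for the maximal function, with both factors taken at the same time. We need independent times, and our proof of the gain is different.
\item For Theorem \ref{thm:global} we prove the bound with loss $N^\eps$ for all time scales at once, using a restricted type $L^2$ argument in the spirit of \cite{HNS}. Then we combine the sharp function argument of \cite[\S7]{BORSS} with real interpolation for the measure $2^{jd}dx$, as in \cite{LRS}.
\end{itemize}

\subsection*{Structure of the paper}
Notation and quoted results are in \S\ref{sec:prelim}, and the counterexamples are in \S\ref{sec:nec}. The bounds with loss $N^\eps$ are proved in \S\ref{sec:sets}. Theorems \ref{thm:wave}, \ref{thm:local} and \ref{thm:global} are proved in \S\ref{sec:critical}, \S\ref{sec:local} and \S\ref{sec:global}, respectively. The last section does not depend on \S\S\ref{sec:critical}--\ref{sec:local}.

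\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ may be taken arbitrarily large and $\eps>0$ arbitrarily small, and implicit constants may depend on them. We write $\jp n=1+|n|$, $B_R$ for the ball of radius $R$ about the origin, and $M_{HL}$ for the Hardy--Littlewood maximal operator. The norm of $L^q(L^r)$ is the $L^r(I)$ norm in $t$ followed by the $L^q(\R^d)$ norm in $x$. It suffices to prove the variation bounds for Schwartz functions; they extend by the spherical maximal theorem and Fatou's lemma.

\subsection{Frequency decompositions}
Let $\beta_0$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $m\in\Z$ let $P_m=\beta_0(2^{-m}|D|)-\beta_0(2^{1-m}|D|)$, and let $\widetilde P_m$ be a wider projection with $\widetilde P_mP_m=P_m$. Littlewood--Paley theory gives
\begin{equation}\label{eq:LP}
\Big(\sum_m\|\widetilde P_mf\|_p^q\Big)^{1/q}\lc\|f\|_p,\qquad 1<p<\infty,\quad q\ge\max\{2,p\}.
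\end{equation}
Let $L_0=\beta_0(|D|)$ and $L_j=P_j$ for $j\ge1$. For $t\in I$ define the $\mathbb C^2$-valued operators
\begin{align*}
\cA_jf(x,t)&=(1,2^{-j}\partial_t)\,A_tL_jf(x),&&j\ge0,\\
\cA_{j,m}f(x,t)&=(1,2^{-j}\partial_t)\,A_{2^{j-m}t}P_mf(x),&&j\ge1,\ m\in\Z.
\end{align*}
Thus $\cA_{j,m}$ is a dilate of $\cA_j=\cA_{j,j}$. The kernel of $\cA_j$ satisfies
\begin{equation}\label{eq:kernel}
|K_{j,t}(y)|\lc2^j\big(1+2^j\big||y|-t\big|\big)^{-M}.
\end{equation}
Write $\widehat\sigma(\xi)=\sum_\pm b_\pm(|\xi|)e^{\pm i|\xi|}$ for $|\xi|\ge\frac18$, with symbols $b_\pm$ of order $-\frac{d-1}2$. Expanding the amplitudes in Fourier series in $\xi$, we find a radial $a\in C_c^\infty(\R^d\setminus\{0\})$ such that
\begin{equation}\label{eq:dom}
|\cA_{j,0}f(x,t)|\lc2^{-j\frac{d-1}2}\sum_\pm\sum_{n\in\Z^d}\jp n^{-M}\big|e^{\pm i2^jt|D|}a(D)f(x+n)\big|.
\end{equation}
The two signs are interchanged by complex conjugation, so we treat only one.

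\subsection{Fourier extension estimates}
Let $\cE g(x)=\int e^{ix\cdot\omega}g(\omega)\,d\sigma(\omega)$. We use the Stein--Tomas theorem in the Lorentz form due to Bak and Seeger \cite{BS}:
\begin{equation}\label{eq:ST}
\|\cE g\|_{L^{q_0,2}}\lc\|g\|_{L^2(\sigma)}.
\end{equation}
Note that $\frac12-\frac1{q_0}=\frac1{d+1}$. We also use Tao's bilinear theorem \cite{Tao03}, rescaled as in \cite{TVV}. Fix $q_1$ with $\frac{2(d+2)}d<q_1<q_0$. If $g,g'$ are supported in sets of diameter $\lc\theta$ at distance $\approx\theta$, inside a small fixed cap, then
\begin{equation}\label{eq:Tao}
\|\cE g\,\cE g'\|_{q_1/2}\lc\theta^{2(d+1)(\frac1{q_0}-\frac1{q_1})}\|g\|_2\|g'\|_2 .
\end{equation}
These estimates are linked to waves by Plancherel's theorem in $t$:
\begin{equation}\label{eq:Planch}
\int_\R|e^{-it|D|}f(x)|^2dt=c\int_0^\infty\big|\cE[\widehat f(\rho\,\cdot)](\rho x)\big|^2\rho^{2d-2}\,d\rho .
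\end{equation}
From \eqref{eq:kernel}, Plancherel's theorem, \eqref{eq:dom}, \eqref{eq:ST} and \eqref{eq:Planch} one gets the known bounds (see \cite[\S2]{BORSS})
\begin{equation}\label{eq:single}
\|\cA_j\|_{L^p\to L^q(L^p)}\lc2^{-j\gamma(p,q)}
\end{equation}
for $(p,q)=(1,\infty)$, $(\infty,\infty)$, $(2,2)$ and $(2,q_0)$. The corresponding values of $\gamma$ are $0$, $0$, $\frac{d-1}2$ and $\frac d{q_0}$.

\subsection{Two embeddings into $V_r$}
The following lemma is a form of known Besov and Triebel--Lizorkin embeddings.

\begin{lemma}\label{lem:var}
Let $F_j\in C^1(I)$ and $g_j=|F_j|+2^{-j}|F_j'|$ for $j\ge0$.
\begin{enumerate}
\item[(i)] If $1\le r<\infty$, then $|F_j|_{V_r(I)}\lc2^{j/r}\|g_j\|_{L^r(I)}$.
\item[(ii)] If $1<r<\rho<\infty$, then $|\sum_jF_j|_{V_r(I)}\lc\|\sup_j2^{j/r}g_j\|_{L^\rho(I)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subset I$ be an interval. If $|J|\le2^{-j}$, the oscillation of $F_j$ on $J$ is at most $2^j\int_Jg_j$. Otherwise each $t\in J$ lies in an interval $J'\subset J$ of length $2^{-j}$, and $|F_j(t)|\le2^j\int_{J'}g_j$. Hence, for $1\le\rho<\infty$,
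\[
\operatorname{osc}_JF_j\lc2^{j/\rho}\min\{1,(2^j|J|)^{1/\rho'}\}\|g_j\|_{L^\rho(J)}.
\]
Taking $\rho=r$ gives (i). For (ii) put $g=\sup_j2^{j/r}g_j$ and sum in $j$. This gives $\operatorname{osc}_J\sum_jF_j\lc|J|^{1/r-1/\rho}\|g\|_{L^\rho(J)}$. Now sum the $r$-th powers over a partition of $I$ and apply H\"older's inequality.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

The necessity of (i) and (ii) in Theorem \ref{thm:local} is proved in \cite[\S3]{BORSS}. It remains to treat (iii) and the Lorentz exponents in Theorem \ref{thm:global}.

\subsection{The condition (iii)}
For $d=2$ this is the theorem of \cite{BCRS}. As in that paper we use Fefferman's argument \cite{Fe}, here for $d=2$ and $d=3$ together. Suppose that $r=\frac2{d-1}$ and that $V_r^IA$ is bounded on $L^p$, where $2<p<\infty$. (The case $p=\infty$ is excluded by (ii).)

Take $\psi\ge0$ in $C_c^\infty((1,2))$ with $\psi=1$ on $[\frac54,\frac74]$. For large $\la$ put $h=\pi/\la$ and
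\[
Tf=\int(A_tf-A_{t+h}f)\,e^{i\la t}\psi(t)\,dt .
\]
Since $\int_1^{2-h}|F(t+h)-F(t)|^rdt\le h|F|^r_{V_r(I)}$, we have $\|T\|_{L^p\to L^p}\lc\la^{-(d-1)/2}$. The same bound holds for the $\ell^2$-valued extension of $T$. The kernel of $T$ is $c\,e^{i\la|y|}|y|^{1-d}(\psi(|y|)+\psi(|y|-h))$.

Let $\eta>0$ be small. We take the Besicovitch rectangles of \cite[Ch.~X, \S1]{St93}, dilate them, and multiply them by a short interval if $d=3$. This gives boxes $\tau_\nu$ of length $\frac34$, width $\delta\lc\eta$ and direction $e_\nu$ with two properties. The boxes $\widetilde\tau_\nu=\tau_\nu+\frac32e_\nu$ are disjoint, and $|\bigcup\tau_\nu|\le\eta\Sigma$, where $\Sigma=\sum|\tau_\nu|$.

Let $\la=c_0\delta^{-2}$ with $c_0$ small, and let $f_\nu(y)=e^{-i\la y\cdot e_\nu}\one_{\widetilde\tau_\nu}(y)$. For $x\in\tau_\nu$ and $y\in\widetilde\tau_\nu$ we have $|x-y|=(y-x)\cdot e_\nu+O(\delta^2)$. Hence $|Tf_\nu|\gtrsim\delta^{d-1}\approx\la^{-(d-1)/2}$ on $\tau_\nu$. The $\ell^2$-valued bound gives $\|\sum\one_{\tau_\nu}\|_{p/2}\lc\Sigma^{2/p}$. By H\"older's inequality, $\Sigma\lc(\eta\Sigma)^{1-2/p}\Sigma^{2/p}$, which is false for small $\eta$.

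\subsection{The condition $s\le p/d$}
Let $r=p/d$ and $f(y)=|y|^{-d/p}\cos(\pi|y|)$ for $1\le|y|\le N+1$, with $f=0$ elsewhere. Then $\|f\|_{L^{p,s}}\lc(\log N)^{1/s}$. For $|x|\le\frac1{10}$ and integers $2\le n\le N$ we have $(-1)^nA_nf(x)\gtrsim n^{-1/r}$. So $V_rAf\gtrsim(\log N)^{1/r}$ on $B_{1/10}$, which forces $s\le r$.

\subsection{The condition $u\ge p$}
Let $f_j(y)=\cos(2^j\pi|y|)\one_{B_3}(y)$ and $f=\sum_{j=1}^Nf_j(\cdot-10je_1)$, so that $\|f\|_{L^{p,s}}\lc N^{1/p}$. Testing with the radii in $2^{-j}\Z\cap I$ shows that $V_{p/d}Af\gtrsim2^{jd/p}$ on the ball of radius $2^{-j}/10$ about $10je_1$. Thus $\|V_{p/d}Af\|_{L^{p,u}}\gtrsim N^{1/u}$, which forces $u\ge p$.

\section{Local smoothing on small sets}\label{sec:sets}

\subsection{Rescaled waves}
For $0<\theta\le1$ and $\xi=(\xi',\xi_d)$ with $\xi_d>0$ let
\[
\phi_\theta(\xi)=\theta^{-2}\Big(\sqrt{\xi_d^2+\theta^2|\xi'|^2}-\xi_d\Big)=\frac{|\xi'|^2}{\xi_d+\sqrt{\xi_d^2+\theta^2|\xi'|^2}} .
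\]
This function is homogeneous of degree one in $\xi$ and smooth in $(\xi,\theta^2)$ up to $\theta=0$. Given $a\in C_c^\infty(\{\xi_d>0\})$, write $X=(y,s)\in\R^{d-1}\times\R$ and
\[
U(b)=e^{-ib\phi_\theta(D)},\qquad Sg(X,b)=U(b)a(D)g(X),\qquad\pi(X,b)=(y,b+\theta^2s).
\]
If $f(x)=[a(D)g](\theta x',x_d)$, then
\begin{equation}\label{eq:rescale}
e^{-it|D|}f(x)=Sg(\theta x',x_d-t,\theta^2t),\qquad\pi(\theta x',x_d-t,\theta^2t)=(\theta x',\theta^2x_d).
\end{equation}

In this section we work in one of two settings: either $\theta=1$ and $4\le p<\infty$, or $p=p_c$, $0<\theta\le1$ and $(\mathrm{LS}_{p_c})$ is assumed. All constants are independent of $\theta$. In both settings, for every $a$,
\begin{equation}\label{eq:LSU}
\|Sg\|_{L^p(\R^d\times[-\La,\La])}\lc\La^{s_p+\eps}\|g\|_p,\qquad\La\ge1.
\end{equation}
For $\theta=1$ this is $(\mathrm{LS}_p)$. For $p=p_c$ we have $s_p=1/p$, and \eqref{eq:rescale} gives the constant $\La^{1/p}(\La/\theta^2)^\eps$. This suffices when $\theta\ge\theta_1:=\La^{-1/2}$. When $\theta<\theta_1$, the functions $b(\phi_\theta-\phi_{\theta_1})$, $|b|\le\La$, are bounded in $C^\infty$ near the support of $a$, so the bound follows from the one for $\theta_1$.

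\subsection{Comparison of two scales}
Fix $\chi(X)=\int e^{i\zeta\cdot X}\psi(\zeta)\,d\zeta$ with $\psi\in C_c^\infty(B_1)$ and $|\chi|\ge1$ on $B_1$. Let $R$ be large. For $\fz=(X_0,b_0)\in\R^{d+1}$ put
\[
\chi_\fz(X)=\chi\big((X-X_0)/R\big),\qquad W_\fz g=U(R^2)\big[\chi_\fz\,Sg(\cdot,b_0)\big].
\]
Let $d\fm=R^{-d-1}d\fz$, and let $\Omega^*$ denote the $R$-neighborhood of a set $\Omega\subset\R^{d+1}$.

\begin{lemma}\label{lem:W}
With $g_n=g(\cdot+Rn)$ we have
\begin{align}
\int_\Omega|Sg|^p&\lc R^{2ps_p+\eps}\sum_{n\in\Z^d}\jp n^{-M}\int_{\Omega^*}\|W_\fz g_n\|_p^p\,d\fm(\fz),\label{eq:Wp}\\
\|W_\fz g\|_\infty&\lc(1+|b_0|/R^2)^{\frac{d-1}2}\|g\|_\infty,\label{eq:Winf}\\
\int_{\Omega^*}\|W_\fz g\|_2^2\,d\fm(\fz)&\lc R^{-1}\|\one_{\Omega^*}S\|_{L^2\to L^2}^2\|g\|_2^2.\label{eq:W2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:Wp}, let $h=Sg(\cdot,b_0)$ and translate so that $X_0=0$. We have
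\begin{gather*}
e^{i\zeta\cdot X/R}U(b)h=m(D,\zeta,b)\,U(b)\big[e^{i\zeta\cdot X/R}h\big],\\
m(\xi,\zeta,b)=e^{ib(\phi_\theta(\xi)-\phi_\theta(\xi-\zeta/R))}.
\end{gather*}
For $|b|\le R$ the derivatives of $m$ in $(\xi,\zeta)$ are uniformly bounded on the relevant compact set. Insert cutoffs, expand $m$ in a Fourier series in $\zeta\in[-\pi,\pi]^d$, and integrate against $\psi(\zeta)$. This gives
\[
\chi(X/R)\,U(b)h=\sum_nm_{n,b}(D)\,U(b)\big[\chi(\cdot/R-n)h\big],\qquad\|m_{n,b}(D)\|_{L^p\to L^p}\lc\jp n^{-M}.
\]
The function $U(b)[\chi(\cdot/R-n)h]$ is a translate of $U(b-R^2)W_\fz g_n$. So \eqref{eq:LSU}, with $\La=2R^2$ and a larger cutoff, yields
\[
\|Sg\|_{L^p(\fz+B_R)}\lc R^{2s_p+\eps}\sum_n\jp n^{-M}\|W_\fz g_n\|_p .
\]
Raise this to the power $p$ and integrate over $\fz\in\Omega^*$.

For \eqref{eq:Winf} we use the standard kernel bound of \cite{SSS}. Let $m$ be a bump function adapted to the sector $\{|\xi'/\xi_d-v|\lc\delta,\ \xi_d\approx1\}$, where $|v|\lc1$, and let $|b|\le\delta^{-2}$. Then the kernel of $m(D)U(b)$ has the form $K(X-b\nabla\phi_\theta(v,1))$ with $\int|K(X)|\jp{\delta X}^MdX\lc1$.

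Split $a=\sum_va_v$ into such bumps, with $\delta=1/R$ and $v\in R^{-1}\Z^{d-1}$. If $|b_0|>R^2$, split each $a_v$ further into sectors of aperture $|b_0|^{-1/2}$. In either case
\[
\|U(b_0)a_v(D)g\|_\infty\lc C_0:=(1+|b_0|/R^2)^{\frac{d-1}2}\|g\|_\infty .
\]
The function $\chi_\fz U(b_0)a_v(D)g$ still has Fourier support in a sector of aperture $O(1/R)$ about $v$. A second use of the kernel bound gives
\[
|W_\fz g(X)|\lc C_0\sum_v\big(1+R^{-1}|X-X_0-R^2\nabla\phi_\theta(v,1)|\big)^{-M}.
\]
Since $\nabla_{\xi'}\phi_\theta(v,1)=v/\sqrt{1+\theta^2|v|^2}$, the points $R^2\nabla\phi_\theta(v,1)$ are $cR$-separated. Hence the sum is $O(1)$.

Finally, $\|W_\fz g\|_2^2=R^d\int|\chi(Y)|^2|Sg(X_0+RY,b_0)|^2dY$. Now \eqref{eq:W2} follows because $S$ commutes with translations in $X$.
\end{proof}

\subsection{Sparse sets}
If $Z\subset\R^d$ and $\Omega\subset\pi^{-1}(Z+B_R)$, then $\Omega^*\subset\pi^{-1}(Z+B_{3R})$.

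\begin{lemma}\label{lem:sparse}
If $Z\subset\R^d$ is $R^4$-separated and $\#Z\le R$, then
\[
\int_{\pi^{-1}(Z+B_{3R})}|Sg|^2\lc R\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Use the coordinates $(y,z,s)$ with $z=b+\theta^2s$, so that $\pi=(y,z)$. Use also the frequency variables $(\xi',\tau)$ with $\tau=(\xi_d^2+\theta^2|\xi'|^2)^{1/2}$. The phase of $S$ becomes
\[
y\cdot\xi'-z\psi_\tau(\xi')+s\tau,\qquad\psi_\tau(\xi')=\theta^{-2}\big(\tau-\sqrt{\tau^2-\theta^2|\xi'|^2}\big).
\]
On the support of the amplitude, $\psi_\tau$ is uniformly smooth and has uniformly positive definite Hessian. By Plancherel's theorem in $s$ it suffices to show $\|\one_{Z+B_{3R}}T\|_{L^2\to L^2}^2\lc R$, where $T$ is the extension operator for the graph of $-\psi_\tau$ with a smooth amplitude.

Split $\one_{Z+B_{3R}}TT^*\one_{Z+B_{3R}}$ into blocks according to the balls. The diagonal blocks have norm $O(R)$, by Plancherel's theorem in $y$. The kernel of $TT^*$ is $O(|(y,z)|^{-(d-1)/2})$. So each other block has Hilbert--Schmidt norm $\lc R^dR^{-2(d-1)}\le1$. There are at most $R$ blocks in each row and column.
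\end{proof}

The next lemma is the covering lemma of \cite{Tao99}, under a local hypothesis. By a unit cube we mean a cube of the integer lattice.

\begin{lemma}\label{lem:cover}
Let $n\ge1$ and let $N\ge N_0(d)$. Let $E$ be a union of unit cubes such that every ball of radius $N^{5^n}$ contains at most $N$ of their centers. Put $R_i=3N^{5^i}$. Then
\[
E\subset\bigcup_{0\le i<n}\ \bigcup_{1\le l\le N^{1/n}}(Z_{i,l}+B_{R_i}),
\]
where each $Z_{i,l}$ is an $R_i^4$-separated set of centers.
\end{lemma}

\begin{proof}
Let $\varrho_i=N^{5^i}$, and let $n_i(x)$ be the number of centers within $\varrho_i$ of $x$. For a center $x$ let $i(x)$ be the least $i\ge0$ with $n_{i+1}(x)\le N^{(i+1)/n}$. Then $i(x)<n$ and $n_{i(x)}(x)\ge N^{i(x)/n}$.

Let $Y_i$ be a maximal subset of $\{x:i(x)=i\}$ with mutual distances greater than $2\varrho_i$. The sets $Y_i+B_{R_i}$ cover $E$. The balls of radius $\varrho_i$ about the points of $Y_i$ are disjoint. Hence each $x\in Y_i$ has at most $N^{1/n}$ points of $Y_i$, itself included, within distance $\varrho_{i+1}-\varrho_i\ge R_i^4$. A greedy coloring splits $Y_i$ into the sets $Z_{i,l}$.
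\end{proof}

\subsection{A single time scale}

\begin{proposition}\label{prop:set}
Assume $(\mathrm{LS}_{p_c})$ and let $p=p_c$. Suppose that, after a rotation, $\widehat f$ is supported in $\{|\xi'|\le C\theta,\ C^{-1}\le\xi_d\le C\}$. Let $\la\ge\theta^{-2}$, let $E\subset\R^d$ be measurable, and put $N=\theta^{d+1}|E|$. Then
\[
\int_E\int_{-\la}^\la|e^{-it|D|}f|^p\,dt\,dx\lc\min\{N,N^\eps\}\,\la\,\|f\|_p^p .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:rescale} we must show, for $|E|=N$ and $\La\ge1$, that
\begin{equation}\label{eq:set}
\int_{\pi^{-1}(E)\cap\{|b|\le\La\}}|Sg|^p\lc\min\{N,N^\eps\}\La\|g\|_p^p .
\end{equation}
Suppose first that $E$ is a union of at most $N$ unit cubes; we may take $N$ large. Let $Z+B_R$ be one of the sets in Lemma \ref{lem:cover}, and let $\Omega=\pi^{-1}(Z+B_R)\cap\{|b|\le\La\}$. We claim that
\[
\int_\Omega|Sg|^p\lc R^{\eps'}\La\|g\|_p^p\qquad\text{for every }\eps'>0 .
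\]
For $\La\le R^2$ this follows from \eqref{eq:LSU}. For $\La>R^2$, interpolate \eqref{eq:Winf} with \eqref{eq:W2}, using Lemma \ref{lem:sparse}. Since $\frac{d-1}2(p-2)=ps_p=1$, we get
\[
\int_{\Omega^*}\|W_\fz g\|_p^p\,d\fm\lc(\La/R^2)\|g\|_p^p ,
\]
and the claim follows from \eqref{eq:Wp}. Summing over the sets $Z$ gives the factor $nN^{1/n}(3N^{5^n})^{\eps'}$. This is $O(N^\eps)$ if we first take $n$ large and then $\eps'$ small.

For general $E$ and dyadic $\delta\le1$, let $E_\delta$ be the union of the unit cubes $\Delta$ with $\delta/2<|E\cap\Delta|\le\delta$. There are at most $2N/\delta$ of them. Use the coordinates $(y,z,s)$ of Lemma \ref{lem:sparse}, and apply Sobolev's inequality on each $\Delta$ for fixed $s$. The contribution of $E\cap E_\delta$ to \eqref{eq:set} is then at most a constant times
\[
\delta\sum_{|\alpha|\le d}\int_{\pi^{-1}(E_\delta)\cap\{|b|\le2\La\}}|\partial_{y,z}^\alpha Sg|^p\lc\delta\,(N/\delta)^\eps\La\|g\|_p^p .
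\]
Here we used that the derivatives only multiply $a$ by uniformly smooth symbols. Now sum over $\delta\le\min\{1,2N\}$.
\end{proof}

\subsection{All time scales}

\begin{proposition}\label{prop:multi}
Let $4\le p<\infty$, $N\ge1$ and $a\in C_c^\infty(\R^d\setminus\{0\})$. For $j\ge1$ let $E_j$ be a union of unit cubes such that every ball of radius $2^j$ contains at most $N$ of their centers. Then
\[
\sum_{j\ge1}2^{-jps_p}\int_{E_j}\int_{2^j}^{2^{j+1}}|e^{-it|D|}a(D)f|^p\,dt\,dx\lc N^\eps\|f\|_p^p .
\]
\end{proposition}

\begin{proof}
By a partition of unity and rotations we may assume that $a$ is supported in $\{\xi_d>0\}$. We may also take $N$ large. We use \eqref{eq:rescale} with $\theta=1$. Fix a large $n$. By $(\mathrm{LS}_p)$ with a sufficiently small loss, the terms with $2^j\le(3N^{5^n})^{6d}$ contribute $O(N^\eps)\|f\|_p^p$. For the other $j$ we apply Lemma \ref{lem:cover} to $E_j$. As in the previous proof, it then suffices to show that
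\begin{equation}\label{eq:multi}
\sum_{j\in\mathcal J}2^{-jps_p}\int_{\Omega_j}|Sg|^p\lc R^{\eps'}\|g\|_p^p,\qquad\Omega_j=\pi^{-1}(Z_j+B_R)\cap\{2^j\le b\le2^{j+1}\}.
\end{equation}
Here $\mathcal J$ is a finite $10$-separated set of integers with $2^j\ge R^{6d}$, and $Z_j$ is $R^4$-separated, with at most $R$ points in each ball of radius $2^j$.

Put $\la_j=(2^j/R^2)^{(d-1)/2}$. On the disjoint union of the sets $\Omega_j^*\times\R^d$ define a measure and an operator $\cW=(\cW_j)$ by
\[
d\nu=\la_j^2\,d\fm(\fz)\,dY,\qquad\cW_jg(\fz,Y)=\la_j^{-1}W_\fz g(Y).
\]
Since $\la_j^{2-p}=(2^j/R^2)^{-ps_p}$, inequality \eqref{eq:multi} follows from \eqref{eq:Wp} once we know that $\cW:L^p\to L^p(\nu)$ is bounded uniformly. By \eqref{eq:Winf}, $\cW$ is bounded on $L^\infty$. So it suffices to prove that $\cW$ is of weak type $(2,2)$.

For $b\ge1$, stationary phase shows that the kernel of $U(b)a(D)$ satisfies
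\begin{equation}\label{eq:wavekernel}
|K_b(X)|\lc b^{-\frac{d-1}2}\big(1+\big||X+be_d|-b\big|\big)^{-M}.
\end{equation}
Tile $\R^d$ by cubes $\Delta$ of side $2^j$. On $\Omega_j^*\cap\pi^{-1}(\Delta)$, estimate $S[g\one_{C\Delta}]$ by $O(1)$ applications of Lemma \ref{lem:sparse}, and the remainder by \eqref{eq:wavekernel}. Summing over $\Delta$ gives $\|\one_{\Omega_j^*}S\|^2_{L^2\to L^2}\lc R$. By \eqref{eq:W2}, each $\cW_j$ is bounded from $L^2$ to $L^2(\nu)$, uniformly in $j$.

Next let $k<j$ be in $\mathcal J$, $\fz=(X_0,b_0)\in\Omega_j^*$ and $\fz'=(X_0',b_0')\in\Omega_k^*$. Then $b_0-b_0'\approx2^j$, and
\[
W_\fz W_{\fz'}^*=\widetilde U\,\chi_\fz\,U(b_0-b_0')|a|^2(D)\,\overline{\chi_{\fz'}}\,\widetilde U^*,
\]
where $\widetilde U$ is $U(R^2)$ with a larger frequency cutoff. The $L^\infty$ operator norms of $\widetilde U$ and $\widetilde U^*$ are $O(R^{d-1})$. By \eqref{eq:wavekernel},
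\[
\|W_\fz W_{\fz'}^*\|_{L^\infty\to L^\infty}\lc R^{3d-2}2^{-j\frac{d-1}2}\Big(1+R^{-1}\big||\pi\fz-\pi\fz'|-b_0+b_0'\big|\Big)^{-M}.
\]
Let $c\in Z_k$. The $\fm$-integral of the last factor over the set of $\fz'\in\Omega_k^*$ with $|\pi\fz'-c|\le3R$ is
\[
\lc\big(1+2^{-k}\big||\pi\fz-c|-b_0\big|\big)^{-M/2}.
\]
Each cube of side $2^k$ contains $O(R)$ points of $Z_k$, so the sum over $c$ is $O(R\,2^{(j-k)(d-1)})$. Since $\cW_k^*h=\la_k\int W_{\fz'}^*[h(\fz',\cdot)]\,d\fm(\fz')$, we obtain
\[
\|\cW_j\cW_k^*\|_{L^\infty\to L^\infty}\lc\frac{\la_k}{\la_j}R^{3d-1}2^{-j\frac{d-1}2}2^{(j-k)(d-1)}=R^{3d-1}2^{-k\frac{d-1}2}.
\]
The sum of these bounds over $2^k\ge R^{6d}$ is $O(1)$. Therefore, if $h=(h_j)$ satisfies $|h|\le\one_H$ with $\nu(H)<\infty$, then
\[
\|\cW^*h\|_2^2\le\sum_j\|\cW_j^*h_j\|_2^2+2\sum_j\|h_j\|_{L^1(\nu)}\sum_{k<j}\|\cW_j\cW_k^*h_k\|_\infty\lc\nu(H).
\]
By duality this is the weak type $(2,2)$ bound for $\cW$.
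\end{proof}

\section{The sharp bound on the critical line}\label{sec:critical}

In this section we prove Theorem \ref{thm:wave}. We may assume that $a$ is supported in the cone over a small cube $Q_0\subset\R^{d-1}$ centered at the origin, whose side length is a power of two. Let $Q$ be a dyadic subcube of $Q_0$, of side length $\ell(Q)$. Put
\[
\Gamma_Q=\{\omega\in S^{d-1}:\omega_d>0,\ \omega'/\omega_d\in Q\},
\]
and let $\Pi_Q$ be the Fourier projection onto the cone over $\Gamma_Q$. It is a product of $2(d-1)$ half-space multipliers, so it is bounded on $L^p$ for $1<p<\infty$, uniformly in $Q$. We write $Q\sim Q'$ if $\ell(Q)=\ell(Q')=\theta$ and the distance between the cubes in the supremum norm lies in $[\theta,4\theta]$.

\subsection{Angular decompositions}
The first lemma is a lossless form of the broad--narrow decomposition of \cite{BG}.

\begin{lemma}\label{lem:broad}
Let $z_\Theta$ be elements of a normed space, indexed by the dyadic cubes $\Theta\subset Q$, such that each $z_\Theta$ is the sum of the elements indexed by the children of $\Theta$. For dyadic $\vartheta\le\ell(Q)$,
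\[
\|z_Q\|\lc\sum_{\vartheta\le\theta<\ell(Q)}\ \max_{\substack{\Theta\sim\Theta'\\\ell(\Theta)=\theta}}\min\{\|z_\Theta\|,\|z_{\Theta'}\|\}+\max_{\ell(\Theta)=\vartheta}\|z_\Theta\|,
\]
where $\theta$ is dyadic and the constant depends only on $d$.
\end{lemma}

\begin{proof}
Start with the family $\{Q\}$. Suppose we have a family of cubes of side $2\theta$, all touching one of them. Among their at most $6^{d-1}$ children choose $\Theta'$ with $\|z_{\Theta'}\|$ largest. Keep the children that touch $\Theta'$. Every discarded child $\Theta$ satisfies $\Theta\sim\Theta'$ and $\|z_\Theta\|\le\|z_{\Theta'}\|$. Repeat until the side length is $\vartheta$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $2<p<s<\infty$, $\|f\|_p=1$ and $m_Q=\|\Pi_Qf\|_p$. Then $\sum_{Q\in\mathcal F}m_Q^s\lc1$ for every family $\mathcal F$ of disjoint dyadic cubes, and
\[
\sum_{Q\sim Q'}\min\{m_Q,m_{Q'}\}^s\lc1,
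\]
where the sum extends over all scales.
\end{lemma}

\begin{proof}
The map $f\mapsto(\Pi_Qf)_{Q\in\mathcal F}$ is bounded from $L^2$ to $\ell^2(L^2)$, and from $L^u$ to $\ell^\infty(L^u)$ for $2<u<\infty$. Interpolation with $u$ large gives the first assertion.

For the second we may restrict to finitely many scales. Fix $s_1\in(p,s)$ and $\alpha>0$. Let $Y$ be the set of centers of the minimal cubes with $m_Q>\alpha$, so that $\#Y\lc\alpha^{-s_1}$. Since $m_Q\lc1$, it suffices to show that there are $O(\#Y)$ pairs $Q\sim Q'$ in which both cubes meet $Y$. This is the count behind the well-separated pair decomposition \cite{CK}, and we recall the argument.

Using the supremum norm, choose nested sets $Y_k\subset Y_{k+1}$ such that $Y_k$ is a maximal $2^{-k}$-separated subset of $Y$. Consider a pair as above, of side $\theta=2^{-k}$. There are points of $Y_{k+2}$ within $\theta/4$ of $Q$ and of $Q'$. They are distinct and less than $8\theta$ apart, so one of them lies in $Y_{k+2}\setminus Y_{k-3}$. Charge the pair to that point. A point can be charged for at most five values of $k$, and $O(1)$ times for each.
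\end{proof}

\subsection{A gain for transversal waves}
The next lemma rests on the fact that a set which nearly saturates the Stein--Tomas inequality must concentrate on tubes. For related weighted estimates see \cite{CIW}.

\begin{lemma}\label{lem:split}
There is $\eta>0$ with the following property. Let $Q\sim Q'$ have side $\theta$, and let $E\subset\R^d$ satisfy $1\le N:=\theta^{d+1}|E|<\infty$. Then $E=E_1\cup E_2$, where for all $f\in L^2$
\[
\|e^{-it|D|}a(D)\Pi_Qf\|_{L^2(E_1\times\R)}+\|e^{-it|D|}a(D)\Pi_{Q'}f\|_{L^2(E_2\times\R)}\lc N^{-\eta}|E|^{\frac1{d+1}}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Write $\cE_\rho g(x)=\cE g(\rho x)$. By \eqref{eq:Planch} it suffices to bound $\cE_\rho$ from $L^2(\Gamma_Q)$ to $L^2(E_1)$ and from $L^2(\Gamma_{Q'})$ to $L^2(E_2)$, uniformly for $\rho\approx1$.

Let $\kappa=\frac1{4(d+1)}$, and choose a dyadic $\vartheta\le\theta$ with $\vartheta^{-d-1}\approx N^{-\kappa}|E|$. Consider tubes $T$ of length $\vartheta^{-2}$ and radius $\vartheta^{-1}$ with direction in $\Gamma_Q$. As long as some such tube meets the remaining part of $E$ in measure at least $N^{-\kappa}|T|$, remove it. This stops after $O(N^{2\kappa})$ steps. Let $E_2$ be the removed part of $E$, and let $E_1$ be the rest.

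Let $T$ be a removed tube, with direction parallel to $(v,1)$, $v\in Q$. Choose a coordinate $i$ in which $Q$ and $Q'$ are $\theta$-separated. Then $T$ lies in a slab of thickness $O(\vartheta^{-1})$ with normal $\mathbf n=e_i-v_ie_d$. On $\Gamma_{Q'}$ the function $\omega\cdot\mathbf n$ has constant sign and size $\gtrsim\theta$. Plancherel's theorem on the hyperplanes orthogonal to $\mathbf n$ gives $\int_T|\cE_\rho g|^2\lc\vartheta^{-1}\theta^{-1}\|g\|_2^2$ for $g\in L^2(\Gamma_{Q'})$. Therefore
\[
\int_{E_2}|\cE_\rho g|^2\lc N^{2\kappa-\frac1{d+1}}|E|^{\frac2{d+1}}\|g\|_2^2=N^{-2\kappa}|E|^{\frac2{d+1}}\|g\|_2^2 .
\]

Now let $g\in L^2(\Gamma_Q)$ and $g_\Theta=g\one_{\Gamma_\Theta}$. Apply Lemma \ref{lem:broad} to $z_\Theta=\cE_\rho g_\Theta(x)$. By \eqref{eq:Tao}, the term of scale $\theta'$ has $L^{q_1}$ norm $\lc(\theta')^{(d+1)(1/q_0-1/q_1)}\|g\|_2$. By H\"older's inequality, the sum over $\theta'\ge\vartheta$ has $L^2(E)$ norm
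\[
\lc|E|^{\frac12-\frac1{q_1}}\big(N^{-\kappa}|E|\big)^{\frac1{q_1}-\frac1{q_0}}\|g\|_2=N^{-\kappa(\frac1{q_1}-\frac1{q_0})}|E|^{\frac1{d+1}}\|g\|_2 .
\]
If $\ell(\Theta)=\vartheta$, the Fourier support of $\cE_\rho g_\Theta$ gives $|\cE_\rho g_\Theta|^2\lc|\cE_\rho g_\Theta|^2*w_\Theta$. Here $w_\Theta$ is even, $L^1$-normalized, and decays rapidly away from one of our tubes, centered at the origin. By construction $\|\one_{E_1}*w_\Theta\|_\infty\lc N^{-\kappa}$. So by \eqref{eq:ST}
\[
\int_{E_1}|\cE_\rho g_\Theta|^2\lc\|\one_{E_1}*w_\Theta\|_{\frac{d+1}2}\|g_\Theta\|_2^2\lc N^{-\kappa\frac{d-1}{d+1}}|E|^{\frac2{d+1}}\|g_\Theta\|_2^2 .
\]
Summing over these $\Theta$ bounds the last term in Lemma \ref{lem:broad}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wave}}
Let $\|f\|_p=1$; we may assume that $\la$ is large. Put $m_Q=\|\Pi_Qf\|_p$ and
\[
H_Q(x)=\|e^{-it|D|}a(D)\Pi_Qf(x)\|_{L^p([-\la,\la])},\qquad H_{Q,Q'}=\min\{H_Q,H_{Q'}\}.
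\]
Let $\vartheta$ be the least dyadic number with $\vartheta\ge\la^{-1/2}$. By Lemma \ref{lem:broad},
\begin{equation}\label{eq:decomp}
H_{Q_0}\lc\sum_{\theta\ge\vartheta}\mathcal B_\theta+\max_{\ell(Q)=\vartheta}H_Q,\qquad\mathcal B_\theta=\max_{Q\sim Q',\ \ell(Q)=\theta}H_{Q,Q'} .
\end{equation}
There is $\tau\in(0,1)$ such that
\[
(\tfrac1p,\tfrac1q)=(1-\tau)(\tfrac12,\tfrac1{q_0})+\tau(\tfrac1{p_c},\tfrac1{p_c}),\qquad\tfrac1p-\tfrac1q=\tfrac{1-\tau}{d+1},\qquad s_p=\tfrac\tau{p_c}.
\]

Let $\ell(Q)=\vartheta$. By \eqref{eq:rescale} and \eqref{eq:LSU} with $\La\approx1$, the operator $e^{-it|D|}a(D)\Pi_Q$ maps $L^{p_c}$ to $L^{p_c}(\R^d\times[-\la,\la])$ with norm $O(\la^{1/p_c})$. By \eqref{eq:ST} and \eqref{eq:Planch} it maps $L^2$ to $L^{q_0}_x(L^2_t)$ with norm $O(1)$. Interpolating, and using $\Pi_Q^2=\Pi_Q$, we get $\|H_Q\|_q\lc\la^{s_p}m_Q$. Since $q>p$, Lemma \ref{lem:count} shows that the last term in \eqref{eq:decomp} has $L^q$ norm $O(\la^{s_p})$.

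Now let $Q\sim Q'$ have side $\theta\ge\vartheta$. Let $E$ have finite measure and put $N=\theta^{d+1}|E|$. The $L^2\to L^2(E\times\R)$ norm of $e^{-it|D|}a(D)\Pi_Q$ is $O(|E|^{1/(d+1)})$, by the bound just used and H\"older's inequality. Interpolating with Proposition \ref{prop:set}, for $Q$ and for $Q'$, gives
\[
\|H_{Q,Q'}\|_{L^p(E)}\lc\la^{s_p}|E|^{\frac1p-\frac1q}\min\{N^{\tau/p_c},N^\eps\}\min\{m_Q,m_{Q'}\}.
\]
If $N\ge1$ we can use Lemma \ref{lem:split} at the $L^2$ endpoint instead, estimating $H_Q$ on $E_1$ and $H_{Q'}$ on $E_2$. This gives
\[
\|H_{Q,Q'}\|_{L^p(E)}\lc\la^{s_p}|E|^{\frac1p-\frac1q}N^{-(1-\tau)\eta+\eps}.
\]
Fix $\delta>0$ with $(1-\delta)q>p$, and put $\mu_{Q,Q'}=\min\{m_Q,m_{Q'}\}^{1-\delta}$. For $N\ge1$ take the geometric mean of the two bounds with weights $1-\delta$ and $\delta$, and choose $\eps$ small. For $N<1$ use the first bound. We find $\kappa>0$ such that the decreasing rearrangement satisfies
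\[
H_{Q,Q'}^*(u)\lc\la^{s_p}\mu_{Q,Q'}\,u^{-1/q}\min\{(\theta^{d+1}u)^\kappa,(\theta^{d+1}u)^{-\kappa}\},\qquad u>0.
\]
Define $q_\pm$ by $\frac1{q_\pm}=\frac1q\mp\kappa'$, where $0<\kappa'<\min\{\kappa,\frac1q\}$ is so small that $(1-\delta)q_->p$. Then $\|H_{Q,Q'}\|_{q_\pm}\lc\la^{s_p}\theta^{\pm(d+1)\kappa'}\mu_{Q,Q'}$, and hence
\[
\|\mathcal B_\theta\|_{q_\pm}\lc\la^{s_p}\theta^{\pm(d+1)\kappa'}b_\theta,\qquad b_\theta=\Big(\sum_{Q\sim Q',\ \ell(Q)=\theta}\mu_{Q,Q'}^{q_-}\Big)^{1/q_-}.
\]
Thus $(c_\theta)\mapsto\la^{-s_p}\sum_\theta c_\theta\mathcal B_\theta/b_\theta$ maps $\ell^1$ with weight $\theta^{\pm(d+1)\kappa'}$ boundedly to $L^{q_\pm}$ (terms with $b_\theta=0$ are omitted). By real interpolation with parameters $(\frac12,q)$, it maps $\ell^q$ to $L^q$. Therefore
\[
\Big\|\sum_\theta\mathcal B_\theta\Big\|_q\lc\la^{s_p}\Big(\sum_\theta b_\theta^q\Big)^{1/q}\le\la^{s_p}\Big(\sum_{Q\sim Q'}\mu_{Q,Q'}^{q_-}\Big)^{1/q_-}\lc\la^{s_p},
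\]
where the last step is Lemma \ref{lem:count} with $s=(1-\delta)q_-$. \qed

\section{Bounds for the local variation}\label{sec:local}

Let $\cT$ be the open triangle of points $(\frac1p,\frac1q)$ with $\max\{p,p'\}<q<\infty$. Let $\cT_0\subset\cT$ be the part where $p\le2$ or $q\ge pq_0/2$. The critical line $q=\frac{d+1}{d-1}p'$ divides $\cT$ into two triangles, and $\gamma$ is an affine function of $(\frac1p,\frac1q)$ on each of them.

Interpolation of the four known cases gives \eqref{eq:single} on $\cT_0$. If $(\mathrm{LS}_{p_c})$ holds, then Theorem \ref{thm:wave}, \eqref{eq:dom} and scaling give \eqref{eq:single} on the rest of the critical line in $\cT$. Interpolating with the points $(0,0)$ and $(\frac12,\frac12)$, we then get \eqref{eq:single} on all of $\cT$.

\subsection{Summation over frequencies}

\begin{lemma}\label{lem:gap}
Let $\|f\|_2=\|g\|_2=1$ and $1\le j\le k$. Put $F=2^{jd/q_0}\|\cA_jf\|_{L^2(I)}$ and $G=2^{kd/q_0}\|\cA_kg\|_{L^2(I)}$. Then $\|FG\|_{q_0/2}\lc2^{-\eta(k-j)}$ for some $\eta>0$.
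\end{lemma}

\begin{proof}
By \eqref{eq:dom} and \eqref{eq:Planch}, $F^2$ is dominated by a superposition, of bounded total mass, of functions $\rho^{2d/q_0}|\cE h(\rho x)|^2$ with $\|h\|_2=1$ and $\rho\approx2^j$. The same holds for $G^2$ with $\rho\approx2^k$. So \eqref{eq:ST} bounds $F^2+G^2$, and hence $FG$, in $L^{q_0/2,1}$. By interpolation of Lorentz norms it suffices to prove the gain in $L^{q_0/2,\infty}$, that is,
\begin{equation}\label{eq:gap}
\int_EFG\lc2^{-\eta(k-j)}|E|^{\frac2{d+1}}\qquad\text{for all measurable }E.
\end{equation}
Put
\[
K(E,\rho)=\sup_{\|h\|_2=1}\rho^{2d/q_0}\int_E|\cE h(\rho x)|^2dx\lc|E|^{\frac2{d+1}} .
\]
We will split $E=E'\cup E''$ so that $K(E',\rho)$ has a gain for $\rho\approx2^j$ and $K(E'',\rho)$ has a gain for $\rho\approx2^k$. Then \eqref{eq:gap} follows from the Cauchy--Schwarz inequality on each part.

The ratio $K(E,\rho)/|E|^{2/(d+1)}$ is invariant under $(E,\rho)\mapsto(cE,\rho/c)$. So we may assume that $|E|=1$ and that the two frequencies are $\mu$ and $\mu'=2^{k-j}\mu$. Let $\kappa=\frac{d-1}{d+1}$, $R=(\mu\mu')^{\kappa/2}$ and $L=(\mu'/\mu)^{\kappa/2}$. Tile $\R^d$ by cubes $\Delta$ of side $R$. Let $E''$ be the part of $E$ in the cubes with $|E\cap\Delta|\ge L^{-1/2}$, and let $E'=E\setminus E''$.

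Plancherel's theorem on hyperplanes gives the trace inequality $K(\Delta,\rho)\lc R\rho^{-\kappa}$. For $\rho\approx\mu'$ this is $O(L^{-1})$. At most $L^{1/2}$ cubes meet $E''$, so $K(E'',\rho)\lc L^{-1/2}$.

For $\rho\approx\mu$, the number $K(E',\rho)$ is the norm of the operator on $L^2(E')$ with kernel $\rho^{d\kappa}\widehat\sigma(\rho(x-y))$. The blocks given by equal or adjacent cubes contribute $\lc\sup_\Delta K(E'\cap\Delta,\rho)\lc L^{-1/(d+1)}$. Elsewhere the kernel is $\lc(\rho^\kappa/R)^{(d-1)/2}\approx L^{-(d-1)/2}$, and $|E'|\le1$.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $(\frac1p,\frac1q)\in\cT_0$, or let $(\frac1p,\frac1q)\in\cT$ and assume $(\mathrm{LS}_{p_c})$. Then
\[
\Big\|\sum_{j\ge0}2^{j\gamma(p,q)}\|\cA_jf\|_{L^p(I)}\Big\|_{L^q(\R^d)}\lc\|f\|_p .
\]
\end{proposition}

\begin{proof}
The term $j=0$ is bounded by Young's inequality. For $j,k\ge1$ consider the bilinear map $(f,g)\mapsto\cA_jf(x,t)\otimes\cA_kg(x,t')$ from $L^p\times L^p$ to $L^{q/2}(L^p(I\times I))$. Its norm is $O(2^{-(j+k)\gamma})$ wherever \eqref{eq:single} holds. At $(\frac12,\frac1{q_0})$ there is an additional factor $2^{-\eta|j-k|}$, by Lemma \ref{lem:gap}.

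The segment from $(\frac12,\frac1{q_0})$ to $(\frac1p,\frac1q)$ can be prolonged a little inside $\cT_0$, respectively $\cT$. It does not cross the critical line, so $\gamma$ is affine on it. Put $F_j=2^{j\gamma}\|\cA_jf\|_{L^p(I)}$ and $c_j=\|\widetilde P_jf\|_p$. Bilinear complex interpolation gives, for some $\eta'>0$,
\[
\|F_jF_k\|_{q/2}\lc2^{-\eta'|j-k|}c_jc_k .
\]
We now sum in the standard way, as in \cite{LZ}. Let $n=\lceil q\rceil$, so that $(\sum F_j)^q\le(\sum F_j^{q/n})^n$. Expand the power and order the indices. By H\"older's inequality, with the two extreme factors kept together,
\[
\Big\|\sum_jF_j\Big\|_q^q\lc\sum_{j_1\le\dots\le j_n}2^{-\eta'(j_n-j_1)q/n}\prod_{i=1}^nc_{j_i}^{q/n}\lc\sum_jc_j^q .
\]
Finally apply \eqref{eq:LP}.
\end{proof}

\subsection{The line $q=p'$}

\begin{proposition}\label{prop:dual}
If $\frac d{d-1}<p\le2$ and $\frac1r\le\frac{d-1}{p'}$, then $V_r^IA:L^p\to L^{p'}$ is bounded.
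\end{proposition}

\begin{proof}
Put $\gamma=\frac{d-1}{p'}>\frac1p$. For smooth $\varphi$ let $A_t^\varphi$ be the spherical mean formed with $\varphi\,d\sigma$, and consider the analytic family $A^\varphi_t(1-\Delta)^{z(d-1)/4}$. For $\operatorname{Re}z=1$ it maps $L^2$ to $L^2(L^2)$. For $\operatorname{Re}z=0$ it maps $H^1$ to $L^\infty(L^1)$ with polynomial growth in $z$, because $\int_I|A^\varphi_th(x)|\,dt\lc\|h\|_1$. Analytic interpolation \cite{FS} gives
\begin{equation}\label{eq:dual}
\|A^\varphi(1-\Delta)^{\gamma/2}h\|_{L^{p'}(L^p)}\lc\|h\|_p .
\end{equation}
Note that $\partial_tA_t=-\sum_iA_t^{\varphi_i}\partial_i$ with $\varphi_i(\omega)=\omega_i$. If $\gamma\ge1$, then \eqref{eq:dual} shows that $\partial_tA:L^p\to L^{p'}(L^1)$. This bounds $V_1^IA$, and hence every $V_r^IA$.

Let $\gamma<1$. Since $p\le p'$, the inequalities of Khinchine and Minkowski extend \eqref{eq:dual} to $\ell^2$-valued functions. Apply this extension to the sequences $2^{j\gamma}(1-\Delta)^{-\gamma/2}L_jf$ and $2^{j(\gamma-1)}\partial_i(1-\Delta)^{-\gamma/2}L_jf$. By Littlewood--Paley theory,
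\[
\Big\|\sup_{j\ge0}2^{j\gamma}|\cA_jf|\Big\|_{L^{p'}(L^p)}\lc\|f\|_p .
\]
As $1<1/\gamma<p$, Lemma \ref{lem:var}(ii) bounds $V^I_{1/\gamma}A$, and hence $V_r^IA$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Necessity was shown in \S\ref{sec:nec}, so assume (i)--(iii). The value $V_r^IAf(x)$ depends only on the values of $f$ within distance $2$ of $x$. Decomposing into unit cubes, we see that an $L^{\tilde p}\to L^{\tilde q}$ bound implies an $L^p\to L^q$ bound whenever $\tilde p\le p\le q\le\tilde q$. We call this localization. There are four cases.

\emph{The case $q=\infty$.} Here (ii) forces $p=r=\infty$, and the bound is trivial.

\emph{The case $q\le p'$.} Here $p\le2$, and we use Proposition \ref{prop:dual} and localization.

\emph{The case $(\frac1p,\frac1q)\in\cT$.} Let $r_0=\min\{p,r\}$, so that $1/r_0\le\gamma(p,q)$. By Lemma \ref{lem:var}(i) and H\"older's inequality on $I$,
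\[
V_r^IAf\le V_{r_0}^IAf\lc\sum_j2^{j\gamma(p,q)}\|\cA_jf\|_{L^p(I)},
\]
and Proposition \ref{prop:sum} applies.

\emph{The case $2<p=q<\infty$.} By (ii) and (iii), $\max\{\frac1p,\frac1r\}<\frac{d-1}2$ and $\frac1r\le\frac dq$. Hence (ii) also holds for $(\tilde p,q,r)$ if $\tilde p<p$ is close to $p$. Then $(\frac1{\tilde p},\frac1q)\in\cT$, and we use the previous case and localization.

It remains to see where $(\mathrm{LS}_{p_c})$ is needed when $d\ge3$. So far it was used only for $2<p\le q<pq_0/2$. For such exponents put $\tilde p=\max\{2,2q/q_0\}<p$. Then $(\frac1{\tilde p},\frac1q)\in\cT_0$ and
\[
\gamma(\tilde p,q)\ge\min\{d/q,d/q_0\}\ge1/\tilde p .
\]
So the bound follows from the $\cT_0$ case and localization, unless $q<q_0$ and $1/r>d/q_0$. This can happen only if $d=3$, $q<4$ and $r<4/3$. There we use \cite{OA3}. \qed

\section{The endpoint bound for the global variation}\label{sec:global}

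Let $\mu$ be the measure on $\{1,2,\dots\}\times\R^d$ that equals $2^{jd}dx$ on $\{j\}\times\R^d$. For $d\ge3$ and $\rho=2$, estimates of the following type in the Stein--Tomas range go back to \cite{LRS}.

\begin{proposition}\label{prop:fixed}
Let $2\le\rho<\infty$ and $\max\{\rho,4\}<p<\infty$. Then
\[
\sum_{j\ge1}2^{jd}\|\cA_{j,0}f\|_{L^p(L^\rho)}^p\lc\|f\|_p^p .
\]
\end{proposition}

\begin{proof}
Let $|f|\le\one_F$ and $h_j(x)=\|\cA_{j,0}f(x,\cdot)\|_{L^\rho(I)}$. The functions $\cA_{j,0}f$ and $\nabla_x\cA_{j,0}f$ are uniformly bounded. So the $h_j$ are uniformly bounded and uniformly Lipschitz.

Rescaling \eqref{eq:single} gives $\|\cA_{j,0}\|_{L^2\to L^{q_0}(L^2)}\lc2^{-jd/2}$. Let $B$ be a ball of radius $O(2^j)$. Apply this bound to the part of $f$ near $B$, and use \eqref{eq:kernel} for the rest. Since $h_j^\rho\lc\|\cA_{j,0}f\|^2_{L^2(I)}$, we get $\int_Bh_j^{\rho q_0/2}\lc1$.

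For $0<\alpha\lc1$ let $E_j$ be the union of the unit cubes that meet $\{h_j>\alpha\}$. If $h_j(x)>\alpha$, then $h_j>\alpha/2$ on a ball of radius $c\alpha$ about $x$. Hence the sets $E_j$ satisfy the hypothesis of Proposition \ref{prop:multi} with $N=C\alpha^{-d-\rho q_0/2}$. Let $\tilde p=\max\{\rho,4\}$. By H\"older's inequality in $t$, \eqref{eq:dom} and that proposition,
\[
\alpha^{\tilde p}\sum_j2^{jd}|\{h_j>\alpha\}|\le\sum_j2^{jd}\int_{E_j}\int_I|\cA_{j,0}f|^{\tilde p}\,dt\,dx\lc\alpha^{-\eps}|F| .
\]
Thus $f\mapsto(h_j)$ is of restricted weak type $(p,p)$ with respect to $\mu$ for every $p>\tilde p$. The Marcinkiewicz theorem gives the strong type.
\end{proof}

\begin{proposition}\label{prop:all}
Let $2<r<\infty$. There are $\rho>r$ and $p_0<rd$ such that the functions
\[
G_j=\Big(\sum_{m\in\Z}h_{j,m}^r\Big)^{1/r},\qquad h_{j,m}(x)=\|\cA_{j,m}f(x,\cdot)\|_{L^\rho(I)},
\]
satisfy $\sum_{j\ge1}2^{jd}\|G_j\|_p^p\lc\|f\|_p^p$ for $p_0<p<\infty$.
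\end{proposition}

\begin{proof}
By \eqref{eq:single}, \eqref{eq:dom} and $(\mathrm{LS}_4)$, the norm of $\cA_j:L^u\to L^u(L^u)$ is $O(2^{-j(d-1)/2})$ for $u=2$, $O(2^{-j(d/4-\eps)})$ for $u=4$, and $O(1)$ for $u=\infty$. Interpolating, we get a bound $O(2^{-j\kappa_0})$ with $\kappa_0>1/r$ for $u=r$. By \eqref{eq:kernel}, the norm of $\cA_j:L^r\to L^r(L^\infty)$ is $O(2^j)$. One more interpolation gives $\rho\in(r,rd)$ and $\kappa>1/r$ with
\begin{equation}\label{eq:gain}
\|\cA_{j,m}\|_{L^r\to L^r(L^\rho)}\lc2^{-j\kappa}.
\end{equation}
Choose $p_0$ with $\max\{\rho,4,d/\kappa\}<p_0<rd$, and put $h_j^*=\sup_mh_{j,m}$. Proposition \ref{prop:fixed}, scaling and \eqref{eq:LP} give, for $p_0\le p<\infty$,
\begin{equation}\label{eq:sup}
\sum_j2^{jd}\|h_j^*\|_p^p\le\sum_m\sum_j2^{jd}\|h_{j,m}\|_p^p\lc\sum_m\|\widetilde P_mf\|_p^p\lc\|f\|_p^p .
\end{equation}

We may restrict $m$ to a finite set, so that $G_j\in L^p$. By the Fefferman--Stein inequality \cite{FS}, it suffices to estimate the dyadic sharp maximal function $G_j^\#$. Let $Q$ be a dyadic cube of side $2^L$ containing $x$, and write $\jp h_Q$ for the average of $h$ over $Q$. We split the sum over $m$ according to the value of $l=m+L$.

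\emph{The terms $l<0$.} We have $\cA_{j,m}f=\widetilde P_m\cA_{j,m}f$. The mean value theorem, applied to the kernel of $\widetilde P_m$, gives
\[
|h_{j,m}(y)-h_{j,m}(y')|\lc2^lM_{HL}h_j^*(x),\qquad y,y'\in Q.
\]
So these terms contribute $O(M_{HL}h_j^*(x))$ to the mean oscillation of $G_j$ on $Q$.

\emph{The terms $l>j$.} Here the radii $2^{j-m}t$ are at most $2^L$. By \eqref{eq:kernel}, the part of $f$ outside $10Q$ contributes $O(2^{-lM}M_{HL}f(x))$ to $h_{j,m}$ on $Q$. For the part inside $10Q$ we use H\"older's inequality, \eqref{eq:gain} and \eqref{eq:LP}. Together these give
\[
\Big\langle\Big(\sum_{m>j-L}h_{j,m}^r\Big)^{1/r}\Big\rangle_Q\lc2^{-j\kappa}\big(M_{HL}|f|^r(x)\big)^{1/r}.
\]

\emph{The terms $0\le l\le j$.} These contribute at most $2\sum_{l\ge0}\mathcal N_lf(j,x)$, where
\[
\mathcal N_lf(j,x)=\one_{j\ge l}\,\sup_m\ \sup_{Q\ni x,\ \ell(Q)=2^{l-m}}\jp{h_{j,m}}_Q .
\]
By \eqref{eq:sup}, $\mathcal N_l:L^{p_0}\to L^{p_0}(\mu)$ is bounded uniformly in $l$. For an $L^\infty$ bound, let $Q^*$ be the cube concentric with $Q$ of side $10\cdot2^{j-m}$. Apply \eqref{eq:sup} to $f\one_{Q^*}$, and \eqref{eq:kernel} to the rest of $f$. This gives
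\[
\jp{h_{j,m}}_Q\lc\Big(2^{-jd/p_0}\big(|Q^*|/|Q|\big)^{1/p_0}+2^{-jM}\Big)\|f\|_\infty\lc2^{-ld/p_0}\|f\|_\infty .
\]
By interpolation, $\|\mathcal N_l\|_{L^p\to L^p(\mu)}\lc2^{-ld(1/p_0-1/p)}$ for $p>p_0$.

Altogether,
\[
G_j^\#\lc M_{HL}h_j^*+2^{-j\kappa}\big(M_{HL}|f|^r\big)^{1/r}+\sum_{l\ge0}\mathcal N_lf(j,\cdot).
\]
For $p>p_0$ we have $p>r$ and $\kappa p>d$. So each of the three terms has $L^p(\mu)$ norm $O(\|f\|_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $r=p/d>2$. By \S\ref{sec:nec} and the inclusions between Lorentz spaces, it remains to prove the $L^{p,r}\to L^p$ bound. As in \cite{JSW}, $V_rAf$ is at most a constant times the sum of the $r$-variation of $(A_{2^k}f)_{k\in\Z}$ and the short variation
\[
\Big(\sum_{k\in\Z}|t\mapsto A_{2^kt}f|_{V_r(I)}^r\Big)^{1/r}.
\]
The first operator is bounded on $L^p$ for $r>2$ by \cite{JSW}, and $L^{p,r}\subset L^p$.

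In the $k$-th term of the short variation write $f=\beta_0(2^k|D|)f+\sum_{j\ge1}P_{j-k}f$. The low frequency parts contribute at most
\[
\int_I\Big(\sum_k\big|\partial_tA_{2^kt}\beta_0(2^k|D|)f\big|^2\Big)^{1/2}dt .
\]
The kernels of $\partial_tA_t\beta_0(|D|)$, $t\in I$, form a bounded family of Schwartz functions with mean zero. So this expression has $L^p$ norm $O(\|f\|_p)$, by Littlewood--Paley theory.

For the remaining parts take $\rho>r$ from Proposition \ref{prop:all}. By Lemma \ref{lem:var}(ii) and the inclusion $\ell^r\subset\ell^\rho$,
\[
\sum_k\Big|\sum_{j\ge1}A_{2^kt}P_{j-k}f\Big|^r_{V_r(I)}\lc\sum_k\sum_{j\ge1}2^jh_{j,j-k}^r=\sum_{j\ge1}2^jG_j^r .
\]
For any measurable sets $E_j$ we have the pointwise bound $(\sum_j2^j\one_{E_j})^d\le2^d\sum_j2^{jd}\one_{E_j}$. Apply this to $E_j=\{G_j^r>\alpha\}$ and integrate in $\alpha$. With $G(j,x)=G_j(x)$ and $p=rd$, we obtain
\[
\Big\|\sum_j2^jG_j^r\Big\|_{L^d}\le2\int_0^\infty\mu(\{G^r>\alpha\})^{1/d}\,d\alpha\approx\|G\|_{L^{p,r}(\mu)}^r .
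\]
By Proposition \ref{prop:all}, the sublinear map $f\mapsto G$ is bounded from $L^u$ to $L^u(\mu)$ for all $u$ near $p$. Real interpolation gives $\|G\|_{L^{p,r}(\mu)}\lc\|f\|_{L^{p,r}}$, which completes the proof.
\end{proof}

\end{document}
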